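# Codimension two scrolls on quadrics of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the nonsingular nondegenerate scrolls of codimension two on a quadric of dimension $n\ge5$ and of any rank. There are eight types, all of degree at most twelve. We also prove that the scrolls of degree twelve on the nonsingular five-dimensional quadric form a single rational family, which comes from the adjoint variety of $G_2$. This answers a question of de Cataldo.

## 1. INTRODUCTION

Ottaviani [Ot1] classified the threefold scrolls in $\mathbb P^5$. De Cataldo [dC] classified the codimension two scrolls on a nonsingular quadric $\mathcal Q^n$, $n\geq5$, and found five types. The last one, Type O), consists of scrolls of degree twelve over $K3$ surfaces. He constructed one family of these and left open whether there are others.

Here we improve his theorem in two ways. Theorem 3.1.1 removes the hypothesis that the quadric is nonsingular. Exactly three further types appear, of degrees $7$, $9$ and $9$. Theorem 4.1.2 determines all scrolls of Type O) on $\mathcal Q^5$: their bases are Mukai's linear sections of the $G_2$-variety [Mu], and they all belong to de Cataldo's family. Those on singular quadrics are specializations of these (Corollary 4.3.1).

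Equivalently, we classify the scrolls of dimension at least three and codimension three which satisfy a quadratic equation. We do not classify those which satisfy none. For earlier work in this range see [To], on threefold scrolls over curves, and [IT], [Fj], on $k$-fold scrolls over surfaces in $\mathbb P^{2k-1}$. The scroll of degree seven is in Ionescu's list [Io], and manifolds of degree nine are studied in [FL]. We claim no novelty for the individual examples.

The Chern class computations follow [Ot1] and [dC], with corrections due to the vertex. On singular quadrics we bound the degree without Castelnuovo theory, by using the linear spaces of the quadric. For fourfolds we combine the self-intersection formula with the Hodge index theorem, as in [AC].

Section 2 collects the tools, Section 3 gives the classification, and Section 4 treats Type O).

**Notation and conventions.** We work over $\mathbb C$. A *scroll* is a projective bundle $p:X=\mathbb P(E)\to Y$ embedded in $\mathbb P(V)$ with $L:=\mathcal O_X(1)$ tautological. Here $Y$ is nonsingular of positive dimension and $\operatorname{rk}E\ge2$. We write $\mathbb P(V)$ for the space of lines in $V$, so that $U:=E^\vee\subset V\otimes\mathcal O_Y$.

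We put $k=\dim X$, $d=\deg X$, $h=c_1(E)$ and $K=K_Y$. Pull-backs are omitted from the notation, and $\equiv$ denotes numerical equivalence.

Unless stated otherwise, $k\ge3$ and $X\subset\mathbb P^{k+3}$ is a nondegenerate scroll lying on a quadric $Q$ of rank $\rho$. The vertex $\Sigma$ of $Q$ has dimension $k+3-\rho$. We have $\rho\geq3$ and $d\ge4$. The Barth–Larsen theorem gives $k\le4$.

## 2. PRELIMINARY MATERIAL

### 2.1 Miscellanea

**Fact 2.1.1.** Let $g$ denote the sectional genus.

(a) A surface scroll in $\mathbb P^4$ has $(d,g)=(2,0)$, $(3,0)$ or $(5,1)$ ([La], [Au]).

(b) A threefold scroll in $\mathbb P^5$ has $(d,g)=(3,0)$, $(6,3)$, $(7,4)$ or $(9,8)$. Its base is $\mathbb P^1$, $\mathbb P^2$, a cubic surface or a $K3$ surface ([Ot1]; see also [Fj]).

(c) A threefold scroll over a curve in $\mathbb P^6$ has degree $3$, $4$ or $7$ ([To]).

(d) If $Q$ is nonsingular, then $d\le12$, and $d=4$ if $k=4$ ([dC], Theorem 3.1.2).

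Let $N$ be the normal bundle of $X$ in $\mathbb P^{k+3}$. Define classes $n_i$ by $\sum n_i=c(N)/(1+2L)$. The self-intersection formula gives $c_3(N)=n_3+2Ln_2=dL^3$.

Suppose that $k=3$ and that $Y$ is a surface. Let $f$ be the class of a fiber, and put
$$a=h^2,\qquad b=hK,\qquad \sigma=K^2-c_2(Y).$$
Then $c_2(E)=a-d$ and $p_*L^2=h$. The relative Euler sequence gives, numerically,
$$c(N)=\big[(1+L)^5+h(1+L)^4+df(1+L)^3\big](1+K+\sigma f).\tag{1}$$
Expanding, we find
$$d^2=13d+6a+14b+5\sigma,\tag{2}$$
$$n_1=3L+h+K,\qquad p_*n_2=6h+3K,\qquad n_3=3d+2a+6b+3\sigma.\tag{3}$$
Elimination of $\sigma$ gives
$$8a+12b=3d(d-8)-5n_3.\tag{4}$$

### 2.2 The span of two fibers

Let $\operatorname{rk}E=2$. Since $X\to\mathbb P(V)$ is an immersion, differentiation gives a bilinear map
$$T_yY\times U_y\to V/U_y\quad\text{which is nonzero on each pair of nonzero vectors.}\tag{5}$$
In particular $Y$ is embedded in the Grassmannian of lines.

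**Lemma 2.2.1.** *Let $D\subset Y$ be a nonsingular curve and $\Delta\subset D\times D$ the diagonal. The span of the fibers over $y\ne y'$ extends to a morphism $D\times D\to Gr(4,V)$ with Plücker class $h_1+h_2-2\Delta$. Here $h_i$ is the pull-back of $h$ from the $i$-th factor.*

*Proof.* Let $u_1,u_2$ be a local frame of $U$. The vector $u_1(y)\wedge u_2(y)\wedge u_1(y')\wedge u_2(y')$ is nonzero off $\Delta$. By (5) it vanishes to order exactly two at every point of $\Delta$. ∎

**Corollary 2.2.2.** *If $D$ has genus $g=1$ or $2$, then $hD\ge2g+3$.*

*Proof.* Take the graph of an involution of $D$ with quotient $\mathbb P^1$. On it the morphism of the lemma has degree $2hD-2(2g+2)\geq0$. If the degree were zero, the irregular surface $p^{-1}(D)$ would lie in a $\mathbb P^3$, which is impossible. ∎

### 2.3 Lines on $\mathcal Q^3$ and $\mathcal Q^4$

**Fact 2.3.1.** Let $U'$ be the rank two tautological subbundle of a family of lines on $\mathcal Q^3$. Then $\operatorname{ch}_2(U')\equiv0$. Indeed, the trivial bundle of rank five is filtered by $U'$, a self-dual line bundle and $U'^\vee$.

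**Fact 2.3.2.** A line on $\mathcal Q^4=Gr(2,4)$ lies on one plane of each ruling. So a family of lines gives two morphisms $\varphi_A,\varphi_B$ from its base to $\mathbb P^3$. Let $A,B$ be their hyperplane classes, and let $H$ be that of $\mathcal Q^4$.

The Plücker class of the lines is $A+B$. The Plücker classes of the two families of planes are $2A$ and $2B$. On the universal line, a plane of the ruling of $\varphi_B$ pulls back to the class $A(H-A)$, and a plane of the other ruling pulls back to $B(H-B)$. All this follows by writing a point on a line as a flag $W_1\subset W_2\subset W_3\subset\mathbb C^4$.

The two classes add up to $H^2$. Hence $H^3=2AB$ if the base is a surface.

### 2.4 Self-intersection on a quadric of rank $\rho\ge5$

**Lemma 2.4.1.** *Either $X\cap\Sigma=\emptyset$, or $\rho\in\{5,6\}$ and $\Sigma\subset X$.*

*Proof.* The equation of $Q$ defines a section of $N^\vee(2)$ with zero scheme $X\cap\Sigma$. So every component of $X\cap\Sigma$ has dimension at least $k-3$. This settles the case $\rho\ge6$.

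Suppose that $\rho=5$ and $\emptyset\neq X\cap\Sigma\ne\Sigma$. Then $X\cap\Sigma$ is a local complete intersection of codimension three in $X$. The blow-up of $X$ along it has fibers $\mathbb P^2$. These are linearly embedded in the fibers $\mathcal Q^3$ of the blow-up of $Q$ along $\Sigma$, which is impossible. ∎

Let $\pi:\tilde Q\to Q$ be the blow-up of $\Sigma$. It is a projective bundle over $\bar Q=\mathcal Q^{\rho-2}$ with tautological class $L$. The exceptional divisor is $\Pi=\Sigma\times\bar Q$, and $H=L-\Pi$ is the hyperplane class of $\bar Q$.

Let $\tilde X$ be the strict transform of $X$, and put $\Theta=\tilde X\cap\Pi$. If $\emptyset\ne\Sigma\subset X$, the fibers of $\Theta\to\Sigma$ are planes of $\bar Q$ when $\rho=6$, and lines when $\rho=5$. Let $\tau\in CH^2(\bar Q)$ be their class. Put $\tau=0$ if $X\cap\Sigma=\emptyset$.

**Lemma 2.4.2.** *There are integers $\delta,\nu$ such that $[\tilde X]=\delta L^2+\nu L\Pi+\tau$. One of the following holds.*

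(a) $X\cap\Sigma=\emptyset$, $d=2\delta$ and $n_2=\delta L^2$.

(b) $\rho=6$, $\Sigma\subset X$, $d=2\delta+1$ and $n_2=\delta L^2+\pi_*(\tau|_{\tilde X})$. Moreover $L^{k-2}\tau[\tilde X]=\delta+1$.

(c) $\rho=5$, $\Sigma\subset X$, $d=2\delta+1$ and $2n_2=dL^2+\Sigma$.

*If $k=3$, then $n_3=0$ in case* (a)*, and $n_3=-1$ in cases* (b) *and* (c).

*Proof.* If $Q$ is nonsingular, $CH^2(Q)$ is generated by $L^2$. Otherwise $CH^2(\tilde Q)$ is generated by $L^2$, $L\Pi$ and $CH^2(\bar Q)$. Restriction to a fiber of $\Pi\to\Sigma$ shows that the last summand of $[\tilde X]$ is $\tau$. Intersecting with $L^k$ gives the value of $d$. In case (b), intersecting with $L^{k-2}\tau$ gives $\delta+1$, because $\tau^2$ is a point of $\bar Q$.

The normal bundle $\tilde N$ of $\tilde X$ in $\tilde Q$ fits into
$$0\to\tilde N\to N(-\Theta)\to\mathcal O(2L-2\Theta)\to0.$$
Hence $c_2(\tilde N)=n_2-2L\Theta+\Theta^2$. We equate this with $[\tilde X]|_{\tilde X}$ and push forward to $X$. We have $\pi_*(L\Theta)=0$. In case (b), $\pi_*\Theta^2=0$. In case (c), $\pi_*\Theta^2=-\Sigma$ and $2\tau=(L-\Theta)^2$. The formulas for $n_2$ follow.

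For $k=3$ they give $Ln_2=d^2/2$ in case (a), and $Ln_2=(d^2+1)/2$ in the other cases. Finally, $n_3=d^2-2Ln_2$. ∎

## 3. SCROLLS ON QUADRICS

### 3.1 Statement of the main result

The letters C), D), F), L), O) are those of [dC]. On $\mathbb F_e$ we write $C_0$ for a minimal section and $C$ for a fiber.

**Theorem 3.1.1.** *Let $Q\subset\mathbb P^{n+1}$, $n\ge5$, be a quadric of any rank. Let $X\subset Q$ be a nonsingular scroll of codimension two which spans $\mathbb P^{n+1}$. Then $X$ is of one of the following types.*

| Type | $n$ | $d$ | $Y$ | $E$ |
|---|---|---|---|---|
| C) | 6 | 4 | $\mathbb P^1$ or $\mathbb P^3$ | $\mathcal O(1)^4$ or $\mathcal O(1)^2$ |
| D) | 5 | 4 | $\mathbb P^1$ | $\mathcal O(1)^2\oplus\mathcal O(2)$ |
| F) | 5 | 6 | $\mathbb P^2$ | $T_{\mathbb P^2}$ |
| P) | 5 | 7 | $\mathbb P^2$ | $h=\mathcal O(4)$, $c_2=9$ |
| L) | 5 | 8 | $\mathbb P^1\times\mathbb P^1$ | $h=\mathcal O(3,3)$, $c_2=10$ |
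| R) | 5 | 9 | $\mathbb F_1$ | $h=3C_0+5C$, $c_2=12$ |
| S) | 5 | 9 | quartic Del Pezzo surface | $h=-2K$, $c_2=7$ |
| O) | 5 | 12 | $K3$ surface | $h^2=18$, $c_2=6$ |

*All eight types occur. Those of even degree occur on nonsingular quadrics. Those of odd degree occur only on singular ones.*

*Proof.* Proposition 3.2.2 treats $\rho\le4$. Let $\rho\ge5$. Fourfolds are covered by Proposition 3.3.1, and threefolds over curves by Proposition 3.3.2. Threefolds over surfaces are covered by Propositions 3.4.1 and 3.5.1, according to the alternative of Lemma 2.4.1.

The types of even degree are constructed in [dC], and those of odd degree in Section 3.6. On a nonsingular quadric the degree is even by Lemma 2.4.2. ∎

If $d=4$, then $X$ has minimal degree and is therefore of Type C) or D).

### 3.2 Quadrics of rank three and four

Write $Q=\{x_{00}x_{11}=x_{01}x_{10}\}$, with $x_{01}=x_{10}$ if $\rho=3$. On $X$ we can factor $x_{ij}=u_iv_j$. Here $u_0,u_1$ are sections of a line bundle $C$ with no common divisor, and $v_0,v_1$ are sections of $L-C$. If $\rho=3$, then $v_j=wu_j$ for a section $w$ of $L-2C$.

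One of $C$ and $L-C$ has degree zero on the fibers of $p$. After transposing $(x_{ij})$ if necessary, we may assume that $C$ comes from $Y$. The member $X_t=p^{-1}(C_t)$ of the pencil $t_0u_0+t_1u_1=0$ lies in
$$\Lambda_t=\{t_0x_{0j}+t_1x_{1j}=0,\ j=0,1\}\simeq\mathbb P^{k+1}.$$
These linear spaces sweep out $Q$.

**Lemma 3.2.1.** *The pencil has no base points, unless $X$ is of Type* C).

*Proof.* Suppose that the base scheme $Z\subset Y$ is nonempty. Then $p^{-1}(Z)$ has dimension $k-2$ and lies in $\Sigma$.

Let $\rho=3$. The $x_{ij}$ vanish doubly along a fiber $F\subset p^{-1}(Z)$. So $\Sigma=\mathbb P^k$ is the tangent space of $X$ at every point of $F$. This gives $N_{F/X}=N_{F/\Sigma}$. But the first bundle is trivial and the second is ample.

Let $\rho=4$, so that $\Sigma=\mathbb P^{k-1}$. If $\{v_0=v_1=0\}$ is nonempty, it lies in $\Sigma$ and has dimension at least $k-2$. It therefore meets $p^{-1}(Z)$. At a common point all the $x_{ij}$ vanish doubly, so the tangent space of $X$ lies in $\Sigma$. This is absurd.

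Thus $v_0,v_1$ have no common zero. It follows that $E=\mathcal O(C)^2$ and $d=kC^{k-1}$. The scheme $p^{-1}(Z)$ is a hypersurface of $\Sigma$ of degree $e=L^{k-2}C^2=(k-2)C^{k-1}$. Its dualizing sheaf $\mathcal O(e-k)$ has degree $-2$ on the fibers. Hence $C^{k-1}=1$ and $d=k$, which forces $d=k=4$. ∎

**Proposition 3.2.2.** *If $\rho\le4$, then $X$ is of Type* C), D), L), R) *or* O). *In the last case the general $X_t$ is an elliptic quintic scroll.*

*Proof.* We may assume that the pencil is free. The general $X_t$ is nonsingular. It is connected, since two components would meet in $\Lambda_t$. Let $c$ be its degree and $g$ its sectional genus.

*The case $k=4$.* On $X_t$ we have $c(N)=c(N_{X_t/\Lambda_t})(1+L)^2$. The self-intersection formulas in $\mathbb P^7$ and in $\Lambda_t$ give
$$dc=2c^2+4c+2g-2.$$
So $c$ divides $2g-2$, which fails for every scroll in Fact 2.1.1(b). Hence $Y$ is a curve, $X_t=\mathbb P^3$ and $d=4$.

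*The case $k=3$, with $Y$ a curve.* Here $X_t$ is a single plane, so $Y=\mathbb P^1$. The self-intersection formula reads $d^2=7d-12$. Hence $d=4$.

*The case $k=3$, with $Y$ a surface.* The pencil embeds $X$ in the $\mathbb P^4$-bundle
$$\hat Q=\{(t,x):x\in\Lambda_t\}\subset\mathbb P^1\times\mathbb P^6.$$
On $\hat Q$ we have $L^5=2$ and $L^4C=1$, so $[X]=cL^2+(d-2c)LC$. The normal bundle $\hat N$ of $X$ in $\hat Q$ has rank two, and
$$c(\hat N)=c(N)(1+2C)(1+L+C)^{-2}.$$
We push the equality $c_2(\hat N)=[X]|_X$ forward to $Y$, and we also cut it with $L$. Together with $c_3(\hat N)=0$ and (1), this gives
$$3K\equiv(c-5)h+(d-2c-2)C,$$
$$4d+2a+4b+\sigma+2c=2c(d-c),$$
$$2d+a+5b+3\sigma+6c+2KC=0.$$
Here $hC=c$ and $KC=2g-2$, and $(c,g)$ is as in Fact 2.1.1(a). Cut the first relation with $h$, solve for $a,b,\sigma$, and substitute in (2):

| $c$ | $a$ | $b$ | $\sigma$ | equation (2) |
|---|---|---|---|---|
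| 2 | $4d/3$ | $-2d/3-4$ | $4$ | $3d^2-35d+108=0$ |
| 3 | $3d-6$ | $-d-4$ | $4$ | $(d-8)(d-9)=0$ |
| 5 | $5d/3-2$ | $5d/3-20$ | $24-4d$ | $(d-12)(3d-43)=0$ |

For $c=2$ there is no real solution. For $c=5$ we get $d=12$, $a=18$, $K\equiv0$ and $c_2(Y)=24$. This is Type O).

For $c=3$ the first relation gives $K^2=8$, so $Y=\mathbb F_e$. Write $h=3C_0+mC$. Then $a=6m-9e$. Since $E$ is ample of rank two, $hC_0=(a-9e)/6\ge2$. For $d=8$ this gives $(e,m)=(0,3)$, which is Type L). For $d=9$ it gives $(e,m)=(1,5)$, which is Type R). ∎

### 3.3 Rank at least five: fourfolds, and scrolls over curves

**Proposition 3.3.1.** *If $k=4$ and $\rho\ge5$, then $\rho=8$ and $X$ is of Type* C).

*Proof.* By Fact 2.1.1(d) it suffices to exclude $5\le\rho\le7$. The Picard number of $X$ is at least two, so there is a divisor $\alpha\not\equiv0$ with $\alpha L^3=0$. The Hodge index theorem gives $\alpha^2L^2<0$.

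Let $i:\tilde X\to\tilde Q$ and $j:\Pi\to\tilde Q$ be the inclusions. Since $\dim\Sigma\le2$, we have $\alpha^2L\Theta=0$. The self-intersection formula therefore gives
$$(i_*\alpha)^2=\delta\,\alpha^2L^2+\alpha^2\tau.\tag{6}$$

The complement of $\Pi$ is a vector bundle over $\bar Q$, and $CH^3(\bar Q)_{\mathbb Q}$ is spanned by $H^3$. Hence $i_*\alpha=\mu L^3+j_*\gamma$ with $\mu\in\mathbb Q$ and $\gamma\in CH^2(\Pi)_{\mathbb Q}$. Cutting with $L^3$ shows that $\mu=0$. If $X\cap\Sigma=\emptyset$, it follows that $(i_*\alpha)^2=0$, which contradicts (6).

So assume that $\Sigma\subset X$, and write $\alpha|_\Sigma=tL$. On $\Pi$ we have
$$(L-H)\gamma=j^*i_*\alpha=tL[\Theta],\qquad (i_*\alpha)^2=t\gamma L[\Theta].\tag{7}$$

*The case $\rho=5$.* Here $\Pi=\mathbb P^2\times\mathcal Q^3$, and $L[\Theta]$ is $LH^2/2$ plus a multiple of $L^2H$. Write $\gamma=\gamma_0H^2+\gamma_1LH+\gamma_2L^2$. Then (7) gives $\gamma_0=0$, $\gamma_1=-t/2$ and $(i_*\alpha)^2=-t^2/2$. On the other hand $\alpha^2\tau=(\alpha^2L^2-t^2)/2$. So (6) gives $\alpha^2L^2=0$, a contradiction.

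*The case $\rho=6$.* Here $\Pi=\mathbb P^1\times\mathcal Q^4$ and $L[\Theta]=L\tau$. Write $\gamma=\gamma_0+eLH$ with $\gamma_0\in CH^2(\bar Q)_{\mathbb Q}$. Then (7) gives $H\gamma_0=0$ and $\gamma_0=t\tau+eH^2$, so $e=-t/2$. Hence
$$\alpha L\tau=\gamma L\tau=t/2,\qquad (i_*\alpha)^2=t^2/2.$$

Let $S\subset\tilde X$ be the preimage of a general plane of class $\tau$. By Kleiman's transversality theorem it is a nonsingular surface, and $L^2S=\delta+1$. Distinct planes of one ruling meet in a single point. So $S$ maps injectively into the cone over the plane, which is a $\mathbb P^4$. Since any two surfaces in $\mathbb P^4$ meet, $S$ is connected.

The Hodge index theorem on $S$ gives $\alpha^2\tau\le t^2/(4\delta+4)$. Then (6) gives $t^2/2<t^2/(4\delta+4)$, which is absurd. ∎

**Proposition 3.3.2.** *If $k=3$, $\rho\ge5$ and $Y$ is a curve, then $X$ is of Type* D).

*Proof.* On a fiber $F$ we have $c(N)=(1+L)^4$, so $n_2F=2$. The class $F$ is nef, so Lemma 2.4.2 gives $d\le5$. By Fact 2.1.1(c), $d=4$. ∎

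### 3.4 Scrolls over surfaces which miss the vertex

In Sections 3.4 and 3.5 we assume that $k=3$, that $\rho\ge5$ and that $Y$ is a surface.

**Proposition 3.4.1.** *If $X\cap\Sigma=\emptyset$, then $X$ is of Type* F), L) *or* O).

*Proof.* Lemma 2.4.2(a), (3) and (4) give the same relations as in [dC]:
$$3K\equiv(\delta-6)h,\qquad(\delta-4)(a-3\delta)=0.$$
If $\delta=4$, then $-K$ is ample and numerically divisible by two. So $Y=\mathbb P^1\times\mathbb P^1$, and we have Type L).

Otherwise $a=3\delta$ and $K^2=\delta(\delta-6)^2/3$, so $3$ divides $\delta$. If $\delta=3$, then $Y=\mathbb P^2$, and $E$ is ample with $c_1=c_2=3$. It is then uniform, so $E=T_{\mathbb P^2}$ by Van de Ven's theorem. If $\delta=6$, then $K\equiv0$, and $n_3=0$ gives $c_2(Y)=24$. This is Type O).

It remains to exclude $\delta\ge9$. For $\rho=7$ we use Fact 2.1.1(d). For $\rho=5$, Fact 2.3.1 gives $0=\operatorname{ch}_2(U)=d-a/2$, which contradicts $a=3\delta$.

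Let $\rho=6$. Project the fibers to $\bar Q$ and apply Fact 2.3.2. We get $h=A+B$, $AB=\delta$ and $A^2+B^2=\delta$. By symmetry we may assume that $B^2\le\delta/2$. The fiber over $y$ lies in the cone $W_y\simeq\mathbb P^3$ over the plane $\varphi_B(y)$. The family $W_y$ has Plücker class $2B$.

Suppose that $B^2=0$. Let $D$ be a component of a general fiber of $\varphi_B$. The nonsingular ruled surface $p^{-1}(D)$ lies in a $\mathbb P^3$, so $D$ is rational. Then $KD=-2$, whereas $K$ is ample.

So $\varphi_B$ has some degree $t$ onto a surface of degree $m$, with $tm=B^2$. Let $D$ be the preimage of a general plane, and let $\bar D$ be the normalization of its image. Write $D\times_{\bar D}D=\Delta+\Gamma$ as divisors on $D\times D$. Then $\Gamma$ has degree $t-1$ over each factor, and $r=\Gamma\Delta$ is the degree of the ramification divisor of $D\to\bar D$.

For $(y,y')\in\Gamma\setminus\Delta$, the two fibers span $W_y$. Lemma 2.2.1 therefore gives
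$$2(t-1)hB-2r=2(t-1)B^2,$$
that is, $r=(t-1)\delta$. The Hurwitz formula now reads
$$B^2+\tfrac13(\delta-6)(B^2+\delta)=t\,(2g(\bar D)-2)+(t-1)\delta.\tag{8}$$

If $m=1$, then (8) becomes $\delta(\delta-3)=t(2\delta-3)$. Since $4\delta(\delta-3)=(2\delta-3)^2-9$, the number $2\delta-3$ divides $9$. Hence $\delta\le6$.

If $m\ge2$, we use $2g(\bar D)-2\le m(m-3)$ and $\delta\ge2B^2$. Dividing (8) by $B^2$ gives
$$\delta-5\le m-3+\delta/m-2.$$
Since $2\le m\le\delta/2$, we get $\delta\le m+\delta/m\le2+\delta/2$. Hence $\delta\le4$.

Both cases contradict $\delta\ge9$. ∎

### 3.5 Scrolls over surfaces which contain the vertex

**Proposition 3.5.1.** *If $\emptyset\neq\Sigma\subset X$, then $X$ is of Type* P) *or* S).

*Proof.* Here $d=2\delta+1$ with $\delta\ge2$, and $n_3=-1$. So (4) becomes
$$2a+3b=3\delta^2-9\delta-4.\tag{9}$$

*The case $\rho=6$.* The point $\Sigma$ lies on the fiber over some $y_0\in Y$. Blow up $y_0$, with exceptional curve $\varepsilon$. By (5), the projected fibers extend to a family of lines on $\bar Q$ with Plücker class $h-\varepsilon$. The lines over $\varepsilon$ form a pencil in the plane $\Theta$.

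Name the rulings so that $\varphi_B$ is constant on $\varepsilon$. The two classes of Fact 2.3.2 are then $A-\varepsilon$ and $B$, where $A,B\in\operatorname{Pic}Y$ and $h=A+B$. Both $A-\varepsilon$ and $B$ are base point free, so $A^2\ge1$ and $B^2\ge0$.

We have $2AB=H^3=d-1$, so $AB=\delta$. Over $Y\setminus\{y_0\}$ we have $\tau=A(L-A)$, so $p_*\pi_*\tau=A$. Lemma 2.4.2(b) and (3) give
$$3K\equiv(\delta-5)A+(\delta-6)B.\tag{10}$$
Substituting in (9), we get
$$(\delta-3)A^2+(\delta-4)B^2=\delta^2-2\delta-4.$$
Since $\delta-3$ and $\delta-4$ are coprime, there is an integer $j$ such that
$$A^2=4+(\delta-4)j,\qquad B^2=\delta-2-(\delta-3)j,\qquad a=3\delta+2-j.$$
Reducing (9) modulo three shows that $j$ is congruent to $1$ modulo $3$.

Let $\delta=3$. Then $B^2=1$, and $A$ is numerically divisible by three by (10). The Hodge index theorem gives $1\le A^2\le9$. Hence $A^2=9$ and $A\equiv3B$. So $K\equiv-3B$ and $h\equiv4B$, which is Type P).

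Let $\delta\ne3$. If $j=1$, then $B^2=1$ and the general member of $|B|$ is a nonsingular rational curve. So $-9=3KB=\delta^2-4\delta-6$, which forces $\delta=3$. Thus $j\neq1$.

The inequalities $A^2\ge1$ and $B^2\ge0$ now leave two possibilities. The first is $\delta=5$ and $j=-2$. Then $3K\equiv-B$ and $B^2=7$, which is impossible. The second is $\delta=4$ and $j\le-2$. Then $A^2=AB=4\le B^2$, so the Hodge index theorem and (10) give $A\equiv B\equiv-K$. This is Type S).

*The case $\rho=5$.* Now $\Sigma$ is a line. Put $\Xi=p_*\Sigma$. Lemma 2.4.2(c), (3) and (9) give
$$6K\equiv(2\delta-11)h+\Xi,\qquad(2\delta-7)a+h\Xi=6\delta^2-18\delta-8.\tag{11}$$

Suppose that $\Sigma$ is a fiber. Then $\Xi=0$ and $2a=6\delta+3+5/(2\delta-7)$. So $(\delta,a)$ is $(3,8)$, $(4,16)$ or $(6,20)$. The number $K^2=(2\delta-11)^2a/36$ is an integer only for $(4,16)$. This is Type S).

Suppose that $\Sigma$ is not a fiber. Then it maps isomorphically onto $\Xi$. Let $\bar V$ be the quotient of $V$ by the radical of the quadratic form. The map $U\to\bar V\otimes\mathcal O_Y$ drops rank exactly along $\Xi$, where its kernel is $\mathcal O_\Sigma(-1)$.

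By (5), the saturation $U'$ of its image is a subbundle, and $U'/U=\mathcal O_\Sigma(-1)\otimes\mathcal O_Y(\Xi)$. Fact 2.3.1 gives
$$0=\operatorname{ch}_2(U')=d-\tfrac12a+\tfrac12\Xi^2-1.$$
Put $a=3\delta+2-j$. The last equality and (11) give
$$\Xi^2=2-\delta-j,\qquad h\Xi=6-\delta+(2\delta-7)j.$$
The adjunction formula $\Xi^2+K\Xi=-2$ then becomes
$$(2\delta^2-18\delta+35)\,j=\delta^2-8\delta+20.$$
For $\delta\ge9$ this gives $0<j<1$. For $2\le\delta\le8$ the integral solutions are $(\delta,j)=(3,-5)$, $(5,-1)$ and $(6,-8)$. The last two give $h\Xi<0$.

The first gives $a=16$, $h\Xi=8$ and $\Xi^2=4$. So $h\equiv2\Xi$ and $4K\equiv-3h$. Hence $K^2=9$ and $Y=\mathbb P^2$, which is Type P). ∎

### 3.6 Existence in odd degree

We use the fact that a proper morphism whose scheme-theoretic fibers have length at most one is a closed embedding.

**Type P).** On $Y=\mathbb P^2$, let $E$ be the cokernel of a general map
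$$\mathcal O(-1)^3\to\mathcal O(1)\oplus\mathcal O^4.$$
It is locally free, with $c_1=4$ and $c_2=9$. The variety $\mathbb P(E)\subset\mathbb P^2\times\mathbb P^6$ has equations
$$x\wedge y=0,\qquad M(x,z)\,y=0.$$
Here $y\in\mathbb P^2$, $(x,z)\in\mathbb C^3\oplus\mathbb C^4$, and $M$ is a general $3\times3$ matrix of linear forms.

The matrix $M(0,z)$ has rank at least two on all of $\mathbb P^3$. So $\mathbb P(E)$ embeds in $\mathbb P^6$. The image is nondegenerate and lies on the quadrics $M(x,z)x=0$.

**Type R).** On $Y=\mathbb F_1$, let $\ell=C_0+C$ be the pull-back of a line of $\mathbb P^2$. Let $E$ be the cokernel of a general map
$$\mathcal O(-\ell)^3\to\mathcal O(C)^2\oplus\mathcal O^3.$$
It is locally free, with $h=3C_0+5C$ and $c_2=12$.

The fivefold $\hat Q=\mathbb P_{\mathbb P^1}(\mathcal O(1)^2\oplus\mathcal O^3)$ maps onto a quadric $Q$ of rank four, isomorphically off the vertex $\Sigma=\mathbb P^2$. In the $\mathbb P^1$-bundle $Y\times_{\mathbb P^1}\hat Q\to\hat Q$, the variety $\mathbb P(E)$ is cut out by three general sections of the globally generated bundle $L+\ell$. Vanishing on a whole fiber imposes six conditions. So $\mathbb P(E)$ embeds in $\hat Q$.

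Over $z\in\Sigma$ the equations are $M(z)\bar y=0$. Here $\bar y\in\mathbb P^2$ is the image of $y\in Y$, and $M$ is a general $3\times3$ matrix of linear forms on $\Sigma$. Its rank is always at least two, and its kernel is never the blown-up point. So $\mathbb P(E)$ embeds in $Q$. The image is nondegenerate, because $H^0(\mathcal O(-\ell))=0$.

**Type S).** Let $W=\mathbb C^4$, and identify $\bigwedge^3W$ with $W^\vee$. In $\mathbb P^6=\mathbb P(\bigwedge^2W\oplus\mathbb C)$ consider the quadric of rank six
$$Q=\{(\omega,t):\omega\wedge\omega=0\}.$$
Choose a general $\mathbb P^4\subset\mathbb P(W\oplus W\oplus W^\vee)=\mathbb P^{11}$, and denote its points by $(u,v,\phi)$. The equations $\phi(u)=\phi(v)=0$ cut out a nonsingular quartic Del Pezzo surface $Y\subset\mathbb P^4$, on which $v\ne0$. Consider the bilinear equations
$$\omega\wedge v=0,\qquad\iota_\phi\omega=0,\qquad\omega\wedge u=t\phi.\tag{12}$$

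For each point of $Y$ they define a line on $Q$. If $\phi\ne0$, then $\omega\in v\wedge\ker\phi$, and $t$ is determined by $\omega$. At the one point with $\phi=0$, the vectors $u,v$ are independent, $\omega\in\mathbb C\,u\wedge v$, and $t$ is arbitrary. We obtain a $\mathbb P^1$-bundle $X\to Y$ with a map to $Q$.

For a point of $Q$ with $\omega\ne0$, the equations (12) define a $\mathbb P^5\subset\mathbb P^{11}$. To meet it in a line is a condition of codimension six on our $\mathbb P^4$. Since $\dim Q=5$, this never happens. For the vertex, the equations define a $\mathbb P^7$, which meets our $\mathbb P^4$ in one point.

So $X$ embeds in $Q$. It is nondegenerate by Fact 2.1.1(b). By the classification above, it is of Type S).

**Remark 3.6.1.** The hypothesis $n\ge5$ is needed to bound the degree. For any nonsingular plane curve $D$, the scroll $\mathbb P^1\times D\subset\mathbb P^1\times\mathbb P^2\subset\mathbb P^5$ lies on quadrics of rank four.

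## 4. THE CASE OF TYPE O)

### 4.1 Spinors and the statement

Let $\mathbb G=OG(2,7)$ be the variety of lines on $\mathcal Q^5$. Let $\mathcal E$ be the dual of its tautological subbundle, and put $h=c_1(\mathcal E)$.

**Fact 4.1.1.** (See [Ig] for spinors, and [Mu], [Ot2] for the $G_2$-variety.) The spin representation $\mathbb S$ of $\operatorname{Spin}(7)$ has dimension eight and carries an invariant quadratic form.

(a) The spaces $\mathbb S/(U\cdot\mathbb S)$, for $U\in\mathbb G$, form a rank two quotient bundle $\mathcal F$ of $\mathbb S\otimes\mathcal O$. If $x_1,x_2$ are the Chern roots of $\mathcal E$, those of $\mathcal F$ are $(x_1+x_2\pm x_3)/2$, where $x_1^2+x_2^2+x_3^2=0$. Hence
$$c_1(\mathcal F)=h,\qquad2c_2(\mathcal F)=h^2-c_2(\mathcal E).$$

(b) A nonzero isotropic spinor corresponds to a plane of $\mathcal Q^5$. The associated section of $\mathcal F$ vanishes at the lines which meet that plane.

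(c) A nonisotropic spinor $s$ has stabilizer $G_2$, with Lie algebra $\mathfrak g_s\subset\bigwedge^2V$. The zero scheme of the associated section is the adjoint variety $G_s\subset\mathbb P(\mathfrak g_s)=\mathbb P^{13}$. It is a nondegenerate, arithmetically Cohen–Macaulay fivefold of degree $18$. On it $\operatorname{Pic}G_s=\mathbb Zh$, $K_{G_s}=-3h$ and $3c_2(\mathcal E)=h^2$.

(d) The map $\mathbb P(\mathcal E|_{G_s})\to\mathcal Q^5$ is a $\mathbb P^1$-bundle, and its fibers are exactly the lines of $G_s$. The corresponding rank two subbundle of $\mathfrak g_s\otimes\mathcal O$ is $\mathcal C_s(-1)$, where $\mathcal C_s$ is a Cayley bundle, with $c_1=-1$.

Let $\mathcal B$ be the set of pairs $([s],\Lambda)$ such that $s$ is nonisotropic, $\Lambda\subset\mathbb P(\mathfrak g_s)$ is a $\mathbb P^{10}$, and $G_s\cap\Lambda$ is a nonsingular surface containing no line.

The set $\mathcal B$ is open in a Grassmann bundle over $\mathbb P^7\setminus\mathcal Q^6$. It is nonempty, because the lines of $G_s$ depend on five parameters and each imposes six conditions on $\Lambda$. So $\mathcal B$ is a nonsingular rational variety of dimension $7+33=40$.

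**Theorem 4.1.2.** *For $([s],\Lambda)\in\mathcal B$, the lines parameterized by $G_s\cap\Lambda$ sweep out a scroll of Type* O). *Every scroll $X\subset\mathcal Q^5$ of Type* O) *arises in this way from a unique pair.*

*These scrolls form an open subscheme of the Hilbert scheme of $\mathcal Q^5$ which is isomorphic to $\mathcal B$. Each of them has a resolution*
$$0\to\mathcal C_s(-1)\to\mathcal O_{\mathcal Q^5}^3\to\mathcal I_X(3)\to0.$$

Since $\mathcal C_s(-1)=\mathcal C_s^\vee(-2)$, this is the resolution of the examples of [dC].

### 4.2 Two lemmata

In this section $X\subset\mathbb P^6$ is of Type O), on a quadric of any rank.

**Lemma 4.2.1.** *The scroll $X$ lies on only one quadric.*

*Proof.* A pencil of quadrics containing $X$ gives a map $\mathcal O^2\to N^\vee(2)$. We have $c_2(N^\vee(2))=n_2-2Ln_1+4L^2$. By (3), this class pushes forward to $2h\ne0$. So the map drops rank somewhere, and the vertex of some member $Q$ of the pencil meets $X$.

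Since $d$ is even, Lemma 2.4.2 shows that $Q$ has rank at most four. By Proposition 3.2.2, the general $X_t\subset\Lambda_t$ is an elliptic quintic scroll. It lies on no quadric of $\Lambda_t$, because an elliptic quintic curve in $\mathbb P^3$ lies on no quadric.

So every quadric containing $X$ contains all the $\Lambda_t$, and hence equals $Q$. This is a contradiction. ∎

We need the following form of a theorem of Green and Lazarsfeld ([GL]; [Kn], Lemma 8.3). Suppose that a nonsingular curve $\Gamma$ of genus $g$ on a $K3$ surface has Clifford index $c<\lfloor(g-1)/2\rfloor$. Then the surface contains a nonsingular curve $D$ with $0\le D^2\le c+2$ and $\Gamma D=D^2+c+2$.

**Lemma 4.2.2.** *Let $F$ be a globally generated rank two bundle on $Y$ with $c_1=h$ and $c_2=6$. Then $h^0(F)=7$ and $h^1(F)=h^2(F)=0$.*

*Proof.* Riemann–Roch gives $\chi(F)=7$. A nonzero map $F\to\mathcal O$ would split and force $c_2=0$. So $h^2(F)=0$.

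Two general sections give an exact sequence
$$0\to\mathcal O^2\to F\to M\to0,$$
where $M$ is a line bundle on a nonsingular curve $\Gamma\in|h|$ of genus ten. We have $\chi(M)=3$ and $h^0(M)=h^0(F)-2$.

Suppose that $h^0(F)\ge8$. Then $h^0(M)\ge6$ and $h^1(M)\ge3$, so $\Gamma$ has Clifford index at most two. We obtain a nonsingular curve $D$ with $D^2\in\{0,2,4\}$ and $hD\le D^2+4$.

The values $0$ and $2$ contradict Corollary 2.2.2. The value $4$ contradicts the Hodge index theorem, since $8^2<4\cdot18$. ∎

### 4.3 The proof

*Proof of Theorem 4.1.2.* Let $([s],\Lambda)\in\mathcal B$. Then $Y=G_s\cap\Lambda$ is a $K3$ surface. The fibers of $\mathbb P(\mathcal E|_Y)\to\mathcal Q^5$ are the intersections of $\Lambda$ with the lines of $G_s$, so they have length at most one. The image $X$ is therefore a scroll, of degree $18-6=12$.

The three equations of $\Lambda$ give a nowhere zero map $\mathcal C_s(-1)\to\mathcal O^3$ with degeneracy scheme $X$. The Hilbert–Burch complex of this map is the stated resolution.

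Conversely, let $X\subset\mathcal Q^5$ be of Type O). Regard $Y$ as a subvariety of $\mathbb G$.

*Step 1: $Y$ lies on a unique $G_s$.* By Fact 4.1.1(a) and Lemma 4.2.2, $h^0(\mathcal F|_Y)=7$. So the map $\mathbb S\to H^0(\mathcal F|_Y)$ has a nonzero kernel.

Suppose that the kernel contains a nonzero isotropic spinor. Then every fiber of $X$ meets a fixed plane. The fibers are disjoint, so this plane lies in $X$ and dominates the $K3$ surface $Y$, which is impossible. Every two-dimensional subspace of $\mathbb S$ contains a nonzero isotropic vector. Hence the kernel is spanned by one nonisotropic spinor $s$.

*Step 2: $Y$ is a linear section of $G_s$.* Since $h^0(Y,h)=11$, the surface $Y$ lies in some $\Lambda\simeq\mathbb P^{10}$ inside $\mathbb P(\mathfrak g_s)$. Let $T$ be an irreducible component of $G_s\cap\Lambda$ containing $Y$. Suppose that $\dim T\ge3$.

Every hyperplane section of $G_s$ is integral, since $\operatorname{Pic}G_s=\mathbb Zh$, and it spans its hyperplane. So a $\mathbb P^{11}\supset\Lambda$ cuts $G_s$ in an arithmetically Cohen–Macaulay threefold of degree $18$. As a scheme, this threefold spans the $\mathbb P^{11}$. The variety $T$ is a component of it and lies in $\Lambda$. Therefore $\deg T<18$.

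On $\mathbb P(\mathcal E|_T)$ we have
$$L^4=\big(h^3-2h\,c_2(\mathcal E)\big)T=\tfrac13\deg T.$$
This number is positive and less than six. So the lines of $T$ sweep out a divisor of $\mathcal Q^5$ of degree two or four, which contains $X$. This divisor is cut out by a hyperplane or by a second quadric. The first contradicts nondegeneracy, and the second contradicts Lemma 4.2.1.

Thus $Y$ is a component of $G_s\cap\Lambda$. By the refined Bézout theorem ([Fu], Example 12.3.1), the degrees of the components add up to at most $18=\deg Y$. So $Y$ is the only component. The intersection is then proper, hence Cohen–Macaulay, and it is generically reduced by degree. Therefore $Y=G_s\cap\Lambda$ as schemes.

The surface $Y$ contains no line, since distinct fibers of $X$ are disjoint. So $([s],\Lambda)\in\mathcal B$.

*Step 3: the Hilbert scheme.* The variety $X$ determines $Y$, because $K_X+2L=p^*h$. The surface $Y$ determines $[s]$ by Step 1, and $\Lambda$ is its span. So the morphism $\mathcal B\to\operatorname{Hilb}(\mathcal Q^5)$ is injective.

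Pushing forward the sequence
$$0\to p^*T_Y\to T_{\mathcal Q^5}|_X/T_{X/Y}\to N_{X/\mathcal Q^5}\to0$$
gives $p_*N_{X/\mathcal Q^5}=N_{Y/\mathbb G}$. We also have
$$0\to\mathcal O_Y(h)^3\to N_{Y/\mathbb G}\to\mathcal F|_Y\to0.$$
Hence $h^0(N_{X/\mathcal Q^5})\le33+7=40$. So the Hilbert scheme is nonsingular of dimension $40$ along the image of $\mathcal B$. An injective morphism between nonsingular complex varieties of the same dimension is an open immersion. ∎

**Corollary 4.3.1.** *Every scroll of Type* O) *is a specialization of scrolls lying on nonsingular quadrics. Hence the scrolls of Type* O) *form one irreducible family in $\mathbb P^6$.*

*Proof.* A saturated subsheaf $\mathcal O(M)\subset E$ defines an irreducible surface in $|L-M|$. It is birational to $Y$ and has degree $12-hM$. Surfaces of degree at most three are birationally ruled, so $hM\le8$. Thus $E$ is $h$-stable.

The class $h$ is primitive. Otherwise $h=3B$ with $B$ ample and $B^2=2$. By [SD], there would be a nonsingular curve of genus two in $|B|$, or an elliptic curve $D$ with $BD=1$. Both contradict Corollary 2.2.2.

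Deform $(Y,h)$ to a general polarized $K3$ surface $Y'$ of genus ten. By [Mu], $Y'$ is a linear section of $G_s$, and it contains no line. Since $H^2(\mathcal End_0E)=0$, the bundle $E$ deforms to a stable bundle $E'$ on $Y'$. By Lemma 4.2.2 its seven sections deform as well, so $X$ deforms to $\mathbb P(E')\subset\mathbb P^6$.

The bundles $E'$ and $\mathcal E|_{Y'}$ are stable with the same Chern classes, and $\chi(E',\mathcal E|_{Y'})=2$. By Serre duality there is a nonzero map between them, which must be an isomorphism. So $\mathbb P(E')$ is projectively equivalent to one of the scrolls of Theorem 4.1.2. ∎
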